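\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\fl}{\mathfrak l}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\IA}{\operatorname{IA}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Handlebody groups and the integral Johnson homomorphisms in all degrees}
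\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, modulo the $k$-th term of the Johnson filtration, the two handlebody groups of a Heegaard splitting of $S^3$ of genus $g\geq 8k-3$ meet exactly in the Goeritz group. Hence, over the integers and in every degree, the Johnson image of the Goeritz group is the intersection of those of the handlebody groups in large genus, and the Reidemeister--Singer theorem holds inside every term of the filtration. This was known only for the first few terms. We also characterize the stable integral Johnson images of a handlebody group by surgery. The same results hold for the lower central series of the Torelli group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM=\cM_{g,1}$ be the mapping class group of a compact oriented surface $\Sigma$ of genus $g$ with connected boundary, and put $H=H_1(\Sigma;\Z)$. The Torelli group $\cI$ carries its lower central series $\Gamma_k\cI$ and the Johnson filtration $\cJ_k\supset\Gamma_k\cI$, where $\cJ_k$ is the kernel of the action on $\pi/\Gamma_{k+1}\pi$ and $\pi=\pi_1(\Sigma)$. The Johnson homomorphism $\tau_k$ embeds $\cJ_k/\cJ_{k+1}$ in the group $D_k(H)$ of symplectic derivations of degree $k$.

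We regard $\Sigma$ as a boundary connected sum of $g$ one-holed tori, the \emph{handles}, with standard curves $a_i,b_i$ in the $i$-th one. After capping, $\Sigma$ splits $S^3$ into a handlebody $V$ in which the $a_i$ bound discs and a handlebody $V'$ in which the $b_i$ do. Let $\cA$ and $\cB$ consist of the mapping classes extending to $V$ and to $V'$, and let $\cG=\cA\cap\cB$ be the Goeritz group. Their intersections with $\cJ_k$ are written $\mathcal{JA}_k$, $\mathcal{JB}_k$ and $\mathcal{JAB}_k$. A statement holds \emph{stably} if it holds after adding sufficiently many handles.

Levine \cite{Lev} asked for a description of $\tau_k(\mathcal{JA}_k)$. Faes computed the images of the three subgroups for $k=2$ \cite{Fa1} and found obstructions in higher degrees \cite{Fa3}. Riba \cite{Rib} treated $k=3$. Faes and Riba \cite{FR} then identified $\Im(\tau_3)$ with the kernel of the Morita trace for $g\geq6$, which expresses the three images as kernels of traces. In both degrees, the image of the Goeritz group turns out to be the intersection of the other two. These computations start from generators of $\Im(\tau_k)$, which are not available over $\Z$ for general $k$. Our first theorem does without them.

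\begin{theorem}\label{thm:int}
Let $k\geq1$ and let $N$ be a normal subgroup of $\cM$. Assume that $N\supset\cJ_k$ and $g\geq 8k-3$, or that $N\supset\Gamma_k\cI$ and $g>32k^2$. Then
\[
\cA N\cap\cB N=\cG N .
\]
In particular, for every $k\geq1$ and $g\geq 8k+5$, the following subgroups of $D_k(H)$ are equal:
\[
\tau_k(\mathcal{JAB}_k)=\tau_k(\mathcal{JA}_k)\cap\tau_k(\mathcal{JB}_k).
\]
\end{theorem}

The reason for wanting this equality comes from homology spheres. For $\varphi\in\cM$, put $S^3_\varphi=V'\cup_\varphi V$. By the Reidemeister--Singer theorem, $S^3_\varphi\cong S^3_\psi$ if and only if $\psi\in\cB\varphi\cA$ stably. Every homology sphere arises from $\cJ_2$ \cite{Mor}, from $\cJ_3$ \cite{Pi1} and from $\cJ_4$ \cite{Fa2}, but not from $\cJ_5$ \cite{PR}. To build invariants from functions on $\cJ_k$, as Pitsch does in \cite{Pi2} for $k=1$, one has to know that the double coset relation can be generated without leaving $\cJ_k$. This is known for $k\leq4$: see \cite{Pi2} for $k=1$, and \cite{Rib} for $k=4$ and for references on $k=2,3$. We obtain it for all $k$.

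Let $N_k$ stand for $\cJ_k$ or for $\Gamma_k\cI$, in all genera at once. Recall that \emph{$N_k$-equivalence} of $3$-manifolds is generated by cutting along an embedded surface with one boundary component and regluing by an element of $N_k$. For $\Gamma_k\cI$ it is the $Y_k$-equivalence of Goussarov and Habiro \cite{Hab,Mas}.

\begin{theorem}\label{thm:RS}
Let $N$ and $g$ be as in Theorem \ref{thm:int}, and let $\varphi,\psi\in N$. Then $\psi\in\cB\varphi\cA$ if and only if
\[
\psi=\gamma\,\beta\varphi\alpha\,\gamma^{-1}\qquad\text{with }\alpha\in\cA\cap N,\ \beta\in\cB\cap N,\ \gamma\in\cG .
\]
Hence, for every $k$, the map $\varphi\mapsto S^3_\varphi$ induces a bijection from
\[
\varinjlim_g\ \big((\cB\cap N_k)\backslash N_k/(\cA\cap N_k)\big)\big/\text{conjugation by }\cG
\]
to the set of oriented homology spheres that are $N_k$-equivalent to $S^3$.
\end{theorem}

The method also determines the image of a single handlebody group inside $\Im(\tau_k)$. Denote by $V_\varphi$ the handlebody $V$ with its boundary marking changed by $\varphi$, so that $V_\varphi\cong V$ exactly when $\varphi\in\cA$.

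\begin{theorem}\label{thm:hb}
For $\varphi\in\cM$ and $k\geq 1$, the marked manifold $V_\varphi$ is $N_k$-equivalent to $V$ if and only if $\varphi\in N_k\cA$ stably. In particular, for $\varphi\in\cJ_k$, the derivation $\tau_k(\varphi)$ lies stably in $\tau_k(\mathcal{JA}_k)$ if and only if $V_\varphi$ is $\cJ_{k+1}$-equivalent to $V$.
\end{theorem}

Finally, for $\mathcal X=\cG,\cA,\cB,\cM$, put $\gr_k\mathcal X=\varinjlim_g(\mathcal X\cap N_k)/(\mathcal X\cap N_{k+1})$. Let $\mathbb S_k$ be the monoid, under connected sum, of $N_{k+1}$-equivalence classes of homology spheres that are $N_k$-equivalent to $S^3$.

\begin{theorem}\label{thm:MV}
For every $k\geq1$ there is an exact sequence of abelian groups
\[
0\longrightarrow\gr_k\cG\longrightarrow\gr_k\cA\oplus\gr_k\cB\longrightarrow\gr_k\cM\xrightarrow{\ \varphi\mapsto S^3_\varphi\ }\mathbb S_k\longrightarrow0 .
\]
\end{theorem}

\begin{remark}
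No prime is inverted in these statements. We do not compute $\Im(\tau_k)$ itself, and the genus bounds are not optimal: for $k=3$ the range of \cite{FR} is better than ours. Theorem \ref{thm:int} also covers the level $d$ subgroups and the mod $p$ versions of the Johnson filtration, since each of them contains some $\cJ_k$.
\end{remark}

The idea is that $\GL_g(\Z)$ acts in opposite ways on the two sides. Let $B\subset H$ be spanned by the $b_i$. In nilpotent quotients, the coset space $\cB/\cG$ is built from positive tensor powers of $B$, while $\cA/\cG$ is built from those of the dual of $B$. In large genus the two families have no common composition factor. The use of spare handles and transvections in Lemma \ref{lem:words} is adapted from \cite{FR}. Filtering by powers of an augmentation ideal comes from the theory of finite type invariants \cite{GL}, and the contraction of letters is modelled on the product of Jacobi diagrams in \cite{HM1}.

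The four theorems are proved in Section \ref{sec:proof}. The standard facts that we use are stated in Appendix \ref{app}.

\section{Proof}\label{sec:proof}

We treat handlebodies and compression bodies together. Select $h$ of the handles and number them $1,\dots,h$; these indices are the \emph{colors}. Let $\Sigma_h\subset\Sigma$ be the subsurface with one boundary component that carries them, and put $r=g-h$. Attaching $2$-handles to $\Sigma\times[0,1]$ along $b_1,\dots,b_h$ gives a compression body $W$ with inner boundary $\Sigma_{r,1}$. Let $\cC\subset\cM$ consist of the classes that extend to $W$ as the identity on the inner boundary. Thus $\cC=\cB$ when $r=0$. In general $\cC$ contains the groups $\cB_h$ and $\cG_h$ of the surface $\Sigma_h$.

Let $P\subset H$ be spanned by $b_1,\dots,b_h$, and regard $a_1,\dots,a_h$ as the dual basis of $P^*$. The transvection $e_{ij}\in\SL(P)$ acts by $b_j\mapsto b_j+b_i$ and $a_i\mapsto a_i-a_j$. The group $\cC$ acts on $P$, and $\cG_h$ already maps onto $\GL(P)$ (Fact \ref{f:eye}). We set
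\[
\cC^\circ=\ker\big(\cC\to\GL(P)\big),\qquad \cS=\text{the preimage of $\SL(P)$ in $\cG_h$}.
\]
The group $\cS\subset\cA$ acts by conjugation on $\cC^\circ$ and preserves $\cC^\circ\cap\cA$.

For a color $c$, let $\cM_c$ be the stabilizer of the oriented curve $a_c$. Surgery along $a_c$ gives a homomorphism $\cM_c\to\cM_{g-1,1}$, whose kernel we call $\cK_c$. An element of $\cK_c$ extends over a $2$-handle attached along $a_c$ and is trivial on the remaining boundary, so it extends to $V$. Thus
\begin{equation}\label{eq:K}
y^{-1}\cK_c\,y=\cK_c\subset\cA\qquad\text{for all }y\in\cM_c .
\end{equation}

If disjoint simple closed curves $x,y$ are joined by an arc, a neighborhood of the union is a pair of pants with a third boundary curve $z$. The \emph{eyeglass twist} with \emph{lenses} $x,y$ is $E(x,y)=T_zT_x^{-1}T_y^{-1}$, where $T$ denotes a Dehn twist.

A \emph{meridian} is a simple closed curve in $\Sigma_h$ bounding a disc in $W$. Fix a point $*\in\partial\Sigma_h$. A \emph{pointed meridian} $(m,v)$ is a non-separating meridian $m$ with an arc $v\subset\Sigma_h$ from $*$ to $m$. The side on which $v$ arrives orients $m$, so $(m,v)$ defines a primitive vector $[m]\in P$. Let $(b_1,v_1)$ be the standard one. Join each of the $2r$ curves $\ell\in\{a_j,b_j:j>h\}$ to $*$ by an arc outside $\Sigma_h$, so as to get a basis of $\pi_1(\Sigma_{r,1})$. Continuing this arc by $v$ defines an eyeglass twist $E_\ell(m,v)\in\cC^\circ$ with lenses $\ell$ and $m$.

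A \emph{block} is one of the $\SL(P)$-modules
\[
P,\qquad P\otimes P,\qquad P\otimes P^*\otimes P^* .
\]
A \emph{word} in a block, or in a tensor product of blocks, is a tensor product of the \emph{letters} $a_i,b_i$. Our first lemma contains all the surface topology of the argument.

\begin{lemma}\label{lem:H1}
Let $h\geq4$. The abelianization $H_1(\cC^\circ)$ has a finite filtration $0=F_0\subset F_1\subset\cdots$ by $\SL(P)$-submodules, with equivariant surjections $U_j\to F_j/F_{j-1}$ from blocks $U_j$, such that for each word $w$ of $U_j$ and each color $c$:
\begin{itemize}
\item[i)] if the color $c$ does not occur in $w$, the image of $w$ is represented by an element of $\cC^\circ\cap\cM_c$;
\item[ii)] if the letter $a_c$ occurs in $w$, the image of $w$ is represented by an element of $\cC^\circ\cap\cK_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugation by $\cC$ acts on $H_1(\cC^\circ)$ through $\GL(P)$. By Fact \ref{f:gen}, $\cC^\circ$ is the product of $\cB_h\cap\cC^\circ$ and the normal closure in $\cC$ of the $E_\ell(b_1,v_1)$. So these two families generate $H_1(\cC^\circ)$ as a $\GL(P)$-module.

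The stabilizer of $b_1$ in $\GL(P)$ is generated by the $e_{ij}$ with $j\neq1$ and the sign change of $b_2$. These are induced by elements of $\cG_h$ that fix $(b_1,v_1)$, namely the twists $E(a_j,b_i)^{\pm1}$ and the flip of the second handle. (For $i=1$, attach the arc to the side of $b_1$ opposite to $v_1$.) Moreover $\cB_h$ is transitive on pointed meridians, as one sees by cutting along the disc and the arc. Hence the classes of $T_m$ and $E_\ell(m,v)$ in $H_1(\cC^\circ)$ depend only on $[m]$. We denote them by $t([m])$ and $s_\ell([m])$. These are $\GL(P)$-equivariant functions of a primitive vector, and $t(-x)=t(x)$.

\smallskip
\textbf{Meridian twists.} Let $m$ be a separating meridian. One of its sides has genus at least two, and so contains disjoint meridians whose classes $x,y$ are part of a basis. The lantern relation on a four-holed sphere having these three curves in its boundary reads
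\[
[T_m]+t(x)+t(y)+t(x+y)=t(x)+t(y)+t(x+y).
\]
So $[T_m]=0$. Now let $x,y,z$ be part of a basis of $P$. Apply the lantern relation to three meridians of classes $x,y,z$, and then to a meridian of class $y$ and the two sides of one of class $x$. In the second case one interior curve is separating. We get
\begin{align}
t(x+y+z)+t(x)+t(y)+t(z)&=t(x+y)+t(x+z)+t(y+z),\label{eq:l1}\\
t(x+y)+t(x-y)&=2t(x)+2t(y).\label{eq:l2}
\end{align}
Define a quadratic map $q:P\to H_1(\cC^\circ)$ by
\[
q\Big(\sum_i x_ib_i\Big)=\sum_ix_i^2\,t(b_i)+\sum_{i<j}x_ix_j\big(t(b_i+b_j)-t(b_i)-t(b_j)\big).
\]
It also satisfies \eqref{eq:l1} and \eqref{eq:l2}. Call a basis $(u_i)$ good if $t=q$ on all the vectors $u_i$ and $u_i\pm u_j$ $(i\neq j)$. The standard basis is good by \eqref{eq:l2}. Replacing $u_1$ by $u_1\pm u_2$ preserves goodness: the new vectors are $u_1\pm2u_2$, covered by \eqref{eq:l2}, and $u_1\pm u_2\pm u_j$, covered by \eqref{eq:l1}. The same holds for any pair of indices. So $t=q$ on all primitive vectors, and $q$ is equivariant.

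Let $F_1$ be the image of $U_1=P\otimes P$ under $x\otimes y\mapsto q(x+y)-q(x)-q(y)$, and let $F_2$ be generated by the values of $q$. Then $q$ induces a linear surjection $U_2=P\to F_2/F_1$, and $F_2$ contains the classes of all meridian twists. The words $b_i$, $b_i\otimes b_i$ and $b_i\otimes b_j$ are represented by $T_{b_i}$, $T_{b_i}^2$ and a twist $E(b_i,b_j)$. This gives i), since the arc can avoid $a_c$. Condition ii) is empty.

\smallskip
\textbf{Slides.} Let $m\#m'$ be a band sum of disjoint non-separating meridians with independent classes. For suitable arcs and a suitable order of the factors, the lantern relation for $\ell,m,m'$ can be rewritten as
\[
E(\ell,m\#m')=E(\ell,m)\,E(\ell,m').
\]
Hence $s_\ell(x+y)=s_\ell(x)+s_\ell(y)$ whenever $x,y$ are part of a basis. The set of bases on which $s_\ell$ agrees with a given linear map is then closed under elementary operations. So $s_\ell$ is the restriction of an equivariant linear map on $P$. Adding the images of these maps one at a time gives $F_3,\dots,F_{2r+2}$, with blocks $P$. Condition i) holds as before.

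\smallskip
\textbf{Magnus generators.} By Fact \ref{f:luft}, $H_1(\cC^\circ)/F_{2r+2}$ is a quotient of $H_1(\IA_h)=P\otimes\Lambda^2P^*$. This is the last step of the filtration, with block $P\otimes P^*\otimes P^*$. Let $x_1,\dots,x_h$ be the basis of the fundamental group of the handlebody given by $a_1,\dots,a_h$.The word $b_i\otimes a_j\otimes a_j$ maps to zero and is represented by the identity.

For distinct $i,j,l$, take $E=E(a_j,b_i)$ and $E'=E(a_l,b_i)$, with arcs that miss the other standard curves and reach $b_i$ on the same side. They slide one foot of the $i$-th handle of $V'$ along $a_j$ and along $a_l$. So $[E,E']$ multiplies $x_i$ by a commutator of $x_j^{\pm1}$ and $x_l^{\pm1}$ and fixes the other generators. It represents $\pm b_i\otimes a_j\otimes a_l$, and it lies in $\cM_c$ for $c\notin\{i,j,l\}$. It lies in $\cK_j$ because $E\in\cK_j$ and $E'\in\cM_j$, and symmetrically it lies in $\cK_l$.

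Finally, for $i\neq j$, let $d_i$ be the boundary of the $i$-th handle. The twist $E(a_j,d_i)$ conjugates $x_i$ by $x_j^{\pm1}$ and fixes the other generators. So it represents $b_i\otimes a_i\otimes a_j$ and $b_i\otimes a_j\otimes a_i$ up to sign. It lies in $\cM_c$ for $c\notin\{i,j\}$, and in $\cK_j$ because $a_j$ is a lens. It also lies in $\cK_i$, because $d_i$ bounds a disc after surgery along $a_i$.
\end{proof}

Consider now a tensor product $U=U^{(n)}\otimes\cdots\otimes U^{(1)}$ of $n\geq1$ blocks. A word of $U$ is \emph{null} if, for some $i$ and $c$, the letter $a_c$ occurs in the $i$-th block and the color $c$ does not occur in the blocks $i-1,\dots,1$. Let $U_{\rm null}$ be the $\SL(P)$-submodule generated by the null words.

\begin{lemma}\label{lem:words}
If $h\geq3n+2$, then $U/U_{\rm null}$ is a quotient of a finite direct sum of modules $P^{\otimes m}$ with $1\leq m\leq2n$.
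\end{lemma}

\begin{proof}
A \emph{matching} $\mu$ assigns injectively to each factor $P^*$ of $U$ a factor $P$ in a block of smaller index. Let $m$ be the number of unmatched factors $P$. Then $m\leq2n$, and $m\geq1$ because the $n$-th block has a factor $P$, which cannot be matched.

Given a word $u$ of $P^{\otimes m}$, choose distinct colors for the matched pairs, none of which occurs in $u$. Write $u$ in the unmatched positions, and $a_c,b_c$ in the pair of color $c$. We claim that the class $\sigma_\mu(u)\in U/U_{\rm null}$ of this word does not depend on the chosen colors. Since a spare color is always available, it is enough to change one color $c$ into an unused color $d$. Displaying only the two positions concerned, we have
\[
e_{cd}(a_c\otimes b_d)=a_c\otimes b_d+a_c\otimes b_c-a_d\otimes b_d-a_d\otimes b_c .
\]
The words $a_c\otimes b_d$ and $a_d\otimes b_c$ are null, which proves the claim. We thus have a linear map $\sigma_\mu:P^{\otimes m}\to U/U_{\rm null}$. It commutes with every $e_{ij}$, because the colors of the pairs can be chosen to avoid $i$ and $j$ as well.

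It remains to see that the images of the $\sigma_\mu$ span. Call a word \emph{generic} if no letter is repeated in it. In a generic word that is not null, each $a_c$ has its partner $b_c$ in a block of smaller index. So such a word represents some $\sigma_\mu(u)$, and it suffices to show that generic words generate $U$ as a module.

Suppose that $b_i$ is repeated in a word $w$. Choose a color $j$ absent from $w$, and let $w'$ be obtained by changing one occurrence of $b_i$ into $b_j$. Then $e_{ij}w'-w$ is a combination of words which, like $w'$, involve $j$ and all the colors of $w$. If $a_i$ is repeated, change one $a_i$ into $a_j$; the same is then true of $e_{ji}w'+w$. We conclude by descending induction on the number of colors in $w$.
\end{proof}

Let $\Delta$ be the augmentation ideal of $\Z[\cC^\circ]$. Let $R=\Z[\cC^\circ/(\cC^\circ\cap\cA)]$ be the permutation module on the cosets, and $o\in R$ the trivial coset.

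\begin{lemma}\label{lem:R}
Let $n\geq1$ and $h\geq3n+2$. The group $\cS$ acts on $\Delta^nR/\Delta^{n+1}R$ through $\SL(P)$. This module has a finite filtration whose successive quotients are quotients of finite sums of modules $P^{\otimes m}$ with $1\leq m\leq2n$.
\end{lemma}

\begin{proof}
There is an equivariant surjection
\[
H_1(\cC^\circ)^{\otimes n}\longrightarrow\Delta^nR/\Delta^{n+1}R,\qquad [y_n]\otimes\cdots\otimes[y_1]\longmapsto(y_n-1)\cdots(y_1-1)\,o .
\]
This gives the first assertion. Filter the target by the images of the $F_{j_n}\otimes\cdots\otimes F_{j_1}$, added in lexicographic order. Each successive quotient is a quotient of $U=U_{j_n}\otimes\cdots\otimes U_{j_1}$. A word of $U$ maps to the class of $(y_n-1)\cdots(y_1-1)o$, for any representatives $y_i$ of its blocks.

Take a null word, with $i$ and $c$ as in the definition. By Lemma \ref{lem:H1} we may choose $y_i\in\cK_c$ and $y_{i-1},\dots,y_1\in\cM_c$. For every $y\in\cC^\circ\cap\cM_c$ we have $y_iy\,o=y(y^{-1}y_iy)\,o=y\,o$, by \eqref{eq:K}. Hence
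\[
(y_i-1)(y_{i-1}-1)\cdots(y_1-1)\,o=0 .
\]
So $U_{\rm null}$ maps to zero, and Lemma \ref{lem:words} applies.
\end{proof}

From now on $\nu\geq1$ is an integer, which will bound a nilpotency class, and we assume that
\begin{equation}\label{eq:range}
h>4\nu .
\end{equation}
For a prime $p$, call a simple $\F_p[\cS]$-module \emph{positive} if it is a composition factor of $(P/pP)^{\otimes m}$ for some $1\leq m\leq2\nu$.

\begin{lemma}\label{lem:pos}
A positive module is non-trivial, and its dual is not positive.
\end{lemma}

\begin{proof}
We use Fact \ref{f:st}. As a representation of the algebraic group $\GL_h$, the module $(P/pP)^{\otimes m}$ has composition factors $L(\lambda)$, where $\lambda$ runs over the partitions of $m$. If $\lambda$ is not $p$-restricted, write $\lambda=\lambda'+p\lambda''$ with $\lambda'$ restricted and $\lambda''\neq0$. Over $\SL_h(\F_p)$ the module $L(\lambda)$ is then $L(\lambda')\otimes L(\lambda'')$. This is a subquotient of the tensor power of exponent $|\lambda'|+|\lambda''|$, which is positive and smaller than $m$.

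By induction, every positive module is an $L(\lambda)$ with $\lambda$ restricted and $1\leq|\lambda|\leq2\nu$. Its highest weight is a non-zero combination of the fundamental weights $\varpi_1,\dots,\varpi_{2\nu}$. The highest weight of its dual is restricted too, and is a combination of $\varpi_{h-2\nu},\dots,\varpi_{h-1}$. The two lists are disjoint by \eqref{eq:range}.
\end{proof}

Next we pass from the module $R$ to groups. Over $\Z$ this step would run into dimension subgroup problems, so we take it one prime at a time. For a finite $p$-group $Q$, let $Q_{(n)}$ be its Zassenhaus filtration and $\fl=\bigoplus_nQ_{(n)}/Q_{(n+1)}$ its restricted Lie algebra (Fact \ref{f:jen}). For a subgroup $Q'$, let $\fl(Q')\subset\fl$ be the restricted subalgebra given by the induced filtration.

\begin{lemma}\label{lem:p}
Let $Q$ be a finite $p$-group of class at most $\nu$ that is an $\cS$-equivariant quotient of $\cC^\circ$. Let $Q'$ be an $\cS$-invariant subgroup containing the image of $\cC^\circ\cap\cA$. Then all the composition factors of $\fl/\fl(Q')$ are positive.
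\end{lemma}

\begin{proof}
Filter $\F_p[Q/Q']$ by the powers of the augmentation ideal of $\F_p[Q]$. The associated graded space is a cyclic module over the restricted enveloping algebra $u(\fl)$, and its generator is killed by $\fl(Q')$. So it is a quotient of $u(\fl)/u(\fl)\fl(Q')$. By the restricted Poincar\'e--Birkhoff--Witt theorem, the latter space has dimension $[Q:Q']$ and contains $\fl/\fl(Q')$. The two modules therefore coincide, and $\fl_n/\fl_n(Q')$ is a subquotient of $\Delta^nR/\Delta^{n+1}R$. Since $h\geq3\nu+2$, Lemma \ref{lem:R} settles the degrees $n\leq\nu$.

Let $\fl'$ be the ordinary Lie subalgebra generated by $\fl_1$. It vanishes in degrees greater than $\nu$. The algebra $\fl$ is spanned by the iterated $p$-th powers of homogeneous elements of $\fl'$. Since $\operatorname{ad}(x^{[p]})=\operatorname{ad}(x)^p$, we have $[\fl,\fl]\subset\fl'$.

Now let $n>\nu$. If $p\nmid n$, then $\fl_n=0$. If $p\mid n$, the $p$-th power map $\fl_{n/p}\to\fl_n$ is additive by Jacobson's formula, because all brackets of total degree $n$ vanish. It is also surjective and equivariant, and it sends $\fl_{n/p}(Q')$ into $\fl_n(Q')$. So $\fl_n/\fl_n(Q')$ is a quotient of $\fl_{n/p}/\fl_{n/p}(Q')$, and we conclude by induction on $n$.
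\end{proof}

\begin{lemma}\label{lem:key}
Let $\Lambda$ be an $\cS$-equivariant quotient of $\cC^\circ$ that is nilpotent of class at most $\nu$. Let $\Lambda'$ be an $\cS$-invariant subgroup containing the image of $\cC^\circ\cap\cA$.
\begin{itemize}
\item[i)] If $\Lambda'$ is normal in an $\cS$-invariant subgroup $K\subset\Lambda$, and $K/\Lambda'$ is a simple $\F_p[\cS]$-module, then $K/\Lambda'$ is positive.
\item[ii)] The only point of $\Lambda/\Lambda'$ fixed by $\cS$ is the trivial coset.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Lambda$ is finitely generated, because $H_1(\cC^\circ)$ is so by Lemma \ref{lem:H1}. Let $x\in\Lambda\setminus\Lambda'$. By Mal'cev's theorem \cite{Seg}, some finite quotient of $\Lambda$ separates $x$ from $\Lambda'$, and we may take its kernel to be characteristic. This quotient, and each of its subgroups, is the product of its Sylow subgroups. So there is an $\cS$-equivariant quotient $Q$ of prime power order in which the image $\bar x$ of $x$ is not in the image $Q'$ of $\Lambda'$.

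For i), take $x\in K\setminus\Lambda'$, and let $\bar K\subset Q$ be the image of $K$. Then $\bar K/Q'$ is a non-trivial quotient of $K/\Lambda'$. So the two are equal, and $Q$ is a $p$-group. The filtration of this simple module by the images of the $\bar K\cap Q_{(n)}$ has a single jump. Hence $K/\Lambda'\cong\fl_n(\bar K)/\fl_n(Q')$ for some $n$, and Lemma \ref{lem:p} applies.

For ii), suppose that $x\Lambda'$ is fixed and non-trivial. Let $n$ be maximal with $\bar x\in Q_{(n)}Q'$, and write $\bar xQ'=yQ'$ with $y\in Q_{(n)}$. For $s\in\cS$ we have $y^{-1}s(y)\in Q'\cap Q_{(n)}$. So $y$ defines a non-zero invariant vector of $\fl_n/\fl_n(Q')$. This contradicts Lemmas \ref{lem:p} and \ref{lem:pos}.
\end{proof}

The last lemma bounds the class independently of the genus. The weights in its part i) are those of Vera's alternative Johnson filtration \cite{Ver}.

\begin{lemma}\label{lem:class}
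\begin{itemize}
\item[i)] If $r=0$, the image of $\cC^\circ$ in $\cM/\cJ_k$ is nilpotent of class at most $2k-1$.
\item[ii)] For any $r$ and $g\geq3$, its image in $\cM/\Gamma_k\cI$ is nilpotent of class at most $8k^2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Use the Magnus expansion $a_i\mapsto1+X_i$, $b_i\mapsto1+Y_i$, and give $X_i$ weight $1$ and $Y_i$ weight $2$. An element $f\in\cC^\circ$ preserves the normal closure of the $b_i$, and acts trivially on $P$ and $H/P$. So $f(X_i)-X_i$ has weight at least $2$. Also $f(Y_i)-Y_i$ lies in the ideal generated by the $Y_j$ and has no linear term, so it has weight at least $3$. Thus $f-1$ raises the weight, and it raises it by at least $n$ if $f\in\Gamma_n\cC^\circ$. Monomials of weight at least $2k+1$ have length at least $k+1$. Hence $\Gamma_{2k}\cC^\circ\subset\cJ_k$.

ii) The group $\cC^\circ$ acts trivially on the three quotients of $0\subset P\subset P^\perp\subset H$. So $\Gamma_3\cC^\circ\subset\cI$, and $\Delta^{2j+1}$ kills $\Lambda^jH$. By Johnson \cite{Joh}, $H_1(\cI)$ has an equivariant filtration with quotients $\Lambda^3H$, $\Lambda^2(H/2H)$, $H/2H$ and $\Z/2$. It is therefore killed by $\Delta^{16}$. Then $\Gamma_j\cI/\Gamma_{j+1}\cI$, a quotient of $H_1(\cI)^{\otimes j}$, is killed by $\Delta^{15j+1}$. The class is at most $2+\sum_{j=1}^{k-1}(15j+1)\leq8k^2$.
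\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $h=g$, so that $\cC=\cB$. Take $\nu=2k-1$ in the first case and $\nu=8k^2$ in the second, so that \eqref{eq:range} holds. All that precedes remains true with the two handlebodies exchanged. This keeps $\cS$ and replaces $P$ by its dual.

Denote images in $\cM/N$ by a bar. Let $\Lambda_A\subset\bar\cA$ and $\Lambda_B\subset\bar\cB$ be the images of the kernels of $\cA\to\GL_g(\Z)$ and $\cB\to\GL_g(\Z)$. They are normal in $\bar\cA$ and $\bar\cB$ respectively, finitely generated, and nilpotent of class at most $\nu$ by Lemma \ref{lem:class}. Since $\cG$ maps onto $\GL_g(\Z)$, we have $\bar\cA=\Lambda_A\bar\cG$ and $\bar\cB=\Lambda_B\bar\cG$.

Put $K=\bar\cA\cap\bar\cB$; we must show that $K=\bar\cG$. The subgroups $K_A=K\cap\Lambda_A$ and $K_B=K\cap\Lambda_B$ are normal in $K$, and $K=K_A\bar\cG=K_B\bar\cG$. By Fitting's theorem, $L=K_AK_B$ is a finitely generated nilpotent group. With $L'=L\cap\bar\cG$ we have
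\begin{equation}\label{eq:L}
L=K_AL'=K_BL' .
\end{equation}

Suppose that $K\neq\bar\cG$. Then $L\neq L'$, so $L/L'[L,L]\neq0$ by nilpotency. This finitely generated abelian group has a quotient $M$ that is a simple $\F_p[\cS]$-module, for some prime $p$. By \eqref{eq:L}, the map $K_B\to M$ is onto. Its kernel contains $\Lambda_B\cap\bar\cG$, and hence the image of $\cC^\circ\cap\cA$. By Lemma \ref{lem:key} i), $M$ is positive. The same argument for $K_A$ shows that $M$ is a composition factor of $(P^*/pP^*)^{\otimes m}$ for some $1\leq m\leq2\nu$. So the dual of $M$ is positive as well, which contradicts Lemma \ref{lem:pos}.

For the last assertion, let $\alpha\in\mathcal{JA}_k$ and $\beta\in\mathcal{JB}_k$ satisfy $\tau_k(\alpha)=\tau_k(\beta)$. Then $\alpha\in\cA\cJ_{k+1}\cap\cB\cJ_{k+1}$. For $g\geq8(k+1)-3$ there is thus $\gamma\in\cG$ congruent to $\alpha$ modulo $\cJ_{k+1}$. It lies in $\mathcal{JAB}_k$, and $\tau_k(\gamma)=\tau_k(\alpha)$. The other inclusion is obvious.
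\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
Suppose that $\psi=\beta_0\varphi\alpha_0$ with $\beta_0\in\cB$ and $\alpha_0\in\cA$. Then $\beta_0\equiv\alpha_0^{-1}$ modulo $N$. By Theorem \ref{thm:int} there is $\gamma\in\cG$ with $\gamma\equiv\beta_0$, and
\[
\psi=\gamma\,(\gamma^{-1}\beta_0)\,\varphi\,(\alpha_0\gamma)\,\gamma^{-1}
\]
has the required form. The converse is clear. The bijection now follows from Fact \ref{f:RS} with $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hb}]
Let $r$ be the genus of the surface on which $\varphi$ is given. Add $h$ handles and use them as the colored ones. In the notation of Fact \ref{f:RS}, we have $V_\varphi=X_\varphi$ and $V=X_1$. So $V_\varphi$ is $N_k$-equivalent to $V$ if and only if $\varphi\in\cC N_k\cA$ for large $h$. This proves the ``if'' part.

Conversely, assume that $\varphi\in\cC N_k\cA$, and increase $h$ until $h>32k^2$. Denote images modulo $N_k$ by a bar. We have $\cC=\cC^\circ\cG_h$ and $\cG_h\subset\cA$. Hence $\bar\varphi\bar\cA=x\bar\cA$ for some $x$ in the image $\Lambda$ of $\cC^\circ$. The elements of $\cS$ lie in $\cA$, and they commute with $\varphi$ because they are supported on the new handles. So conjugation by $\cS$ fixes the coset $x\bar\cA$, and therefore the coset $x\Lambda'$, where $\Lambda'=\Lambda\cap\bar\cA$. By Lemma \ref{lem:class} ii) we may apply Lemma \ref{lem:key} ii) with $\nu=8k^2$. It gives $x\in\Lambda'$, that is, $\varphi\in N_k\cA$.

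The last assertion follows, since for $\varphi\in\cJ_k$ the conditions $\tau_k(\varphi)\in\tau_k(\mathcal{JA}_k)$ and $\varphi\in\cJ_{k+1}\cA$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MV}]
Exactness at $\gr_k\cG$ is clear, and exactness at $\gr_k\cA\oplus\gr_k\cB$ is Theorem \ref{thm:int} for $N=N_{k+1}$. Let $\Omega=\gr_k\cM/(\gr_k\cA+\gr_k\cB)$, and write $[\varphi]\in\Omega$ for the class of $\varphi\in N_k$.

We first show that conjugation by the Goeritz groups is trivial on $\Omega$. Let $\varphi\in N_k$, and work in any larger genus $g$, so that $\varphi$ is supported away from the last handle $c=g$. The group $\cG$ acts on $N_k/N_{k+1}$ through $\GL_g(\Z)$. For $z=E(a_c,b_i)\in\cK_c$, the commutator $z\varphi z^{-1}\varphi^{-1}$ lies in $\cA\cap N_k$ by \eqref{eq:K}. So $z$ fixes $[\varphi]$. Exchanging the handlebodies, $E(a_i,b_c)$ fixes it too, and so does the flip of the handle $c$. The images of these elements generate $\GL_g(\Z)$, which proves the claim.

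By Fact \ref{f:RS}, the map $\varphi\mapsto S^3_\varphi$ induces a surjection $\Omega\to\mathbb S_k$. Suppose that $\varphi,\psi\in N_k$ have the same image. Then stably $\psi\in\cB\varphi'\cA$ for some $\varphi'\in N_{k+1}\varphi$. Theorem \ref{thm:RS} and the claim give $[\psi]=[\varphi']=[\varphi]$. So the map is bijective.

Finally, $S^3_\varphi\#S^3_\psi=S^3_{\varphi\psi'}$, where $\psi'$ is a copy of $\psi$ on new handles. This copy is conjugate to $\psi$ under $\cG$, so $[\varphi\psi']=[\varphi]+[\psi]$. The bijection is therefore an isomorphism.
\end{proof}

\appendix

\section{Compression bodies, $p$-groups and modular representations}\label{app}

We list the classical results used above, with the notation of Section \ref{sec:proof}.

\begin{fact}[Eyeglass twists \cite{FS}]\label{f:eye}
Suppose that one lens of $E(x,y)$ bounds a disc in a handlebody. Then the other lens and the third curve $z$ cobound an annulus in it, so $E(x,y)$ extends to the handlebody. These two curves also become isotopic after surgery along the first lens, so $E(a_c,y)\in\cK_c$. For $i\neq j$, the twist $E(a_j,b_i)$ lies in $\cG$ and acts as $e_{ij}^{\pm1}$. The \emph{flip} $(T_{a_i}T_{b_i})^3$ lies in $\cG$ and changes the signs of $a_i$ and $b_i$. In particular $\cG_h\to\GL(P)$ is onto.
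\end{fact}

\begin{fact}\label{f:luft}
The action of $\cB_h$ on the free fundamental group of the handlebody gives all its automorphisms, and the kernel is generated by meridian twists (\cite{Luf}; see \cite{HM2} for the version with a fixed disc). So $\cB_h\cap\cC^\circ$ modulo meridian twists is the group $\IA_h$ of automorphisms that are trivial in homology. The Johnson homomorphism identifies $H_1(\IA_h)$ with $P\otimes\Lambda^2P^*$ \cite{Kaw}. Up to sign, it sends $x_i\mapsto x_i[x_j,x_l]$ to $b_i\otimes a_j\wedge a_l$, and $x_i\mapsto x_jx_ix_j^{-1}$ to $b_i\otimes a_i\wedge a_j$.
\end{fact}

\begin{fact}\label{f:gen}
For $h\geq2$, the group $\cC$ is generated by $\cB_h$ and the $2r$ elements $E_\ell(b_1,v_1)$.

Here is the usual argument. Cutting $W$ along the standard system of $h$ discs gives $\Sigma_{r,1}\times[0,1]$ with $2h$ spots on top. The stabilizer of the system in $\cC$ is thus the group of framed braids of the spots that respect their pairing. It is generated by braids inside a disc, which lie in $\cB_h$, and by pushes of single spots along a basis of $\pi_1(\Sigma_{r,1})$. Up to meridian twists and inverses, these pushes are $\cB_h$-conjugates of the $E_\ell(b_1,v_1)$. Any two minimal complete disc systems of $W$ are related by slides \cite[Appendix B]{Bon}. The stabilizer carries every slide of the standard system to the slide of $b_1$ over $b_2$, which is realized in $\cB_h$. So the subgroup in question is transitive on disc systems and contains a stabilizer.
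\end{fact}

\begin{fact}\label{f:RS}
For $f\in\cM_{r+h,1}$, let $X_f=W\cup_fV$. Its boundary is a marked closed surface of genus $r$, and for $r=0$ it is $S^3_f$ minus a ball. Adding colored handles does not change $X_f$. By the Reidemeister--Singer theorem for compact manifolds \cite{Sch}, we have $X_f\cong X_{f'}$ if and only if stably $f'\in\cC f\cA$. (The capping disc is harmless, since its pushes form a normal subgroup of $\cM$ contained in $\cA$.)

Every embedded surface with one boundary component lies on some Heegaard surface: complete its regular neighborhood to a handle decomposition. Also $N_k$ is normal and is preserved by inclusions of such surfaces. Hence $X_f$ and $X_{f'}$ are $N_k$-equivalent if and only if stably $f'\in\cC N_kf\cA$; compare \cite{MM}.
\end{fact}

\begin{fact}[Jennings, Lazard, Quillen \cite{DDMS,Qui}]\label{f:jen}
Let $Q$ be a finite $p$-group and $I$ the augmentation ideal of $\F_p[Q]$. Then $I$ is nilpotent. Put $Q_{(n)}=Q\cap(1+I^n)$. Commutators and $p$-th powers make $\fl=\bigoplus_nQ_{(n)}/Q_{(n+1)}$ a restricted Lie algebra, which is generated as such by $\fl_1$. The map $x\mapsto x-1$ induces an isomorphism $u(\fl)\cong\bigoplus_nI^n/I^{n+1}$.
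\end{fact}

\begin{fact}[Steinberg \cite{Ste}]\label{f:st}
Let $L(\lambda)$ be the simple $\GL_h$-module of highest weight $\lambda$ in characteristic $p$; it is defined over $\F_p$. For $m<h$, the composition factors of the $m$-th tensor power of the standard module are the $L(\lambda)$ with $\lambda$ a partition of $m$. Call $\lambda$ \emph{$p$-restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i$. If $\lambda'$ is restricted, then $L(\lambda'+p\lambda'')$ is the tensor product of $L(\lambda')$ and the Frobenius twist of $L(\lambda'')$. The modules with restricted highest weights remain simple over $\SL_h(\F_p)$, and are pairwise non-isomorphic for distinct weights of $\SL_h$. Duality acts on highest weights by $\varpi_i\mapsto\varpi_{h-i}$.
\end{fact}

\end{document}
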